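\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\title{Optimal Coupling for Multilevel Monte Carlo Tau-Leaping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multilevel Monte Carlo tau-leaping estimates expectations for continuous time Markov chains from pairs of paths with different stepsizes, and its cost is governed by the variance of their difference. For system size $N$ and stepsize $h$, Anderson, Higham and Sun proved that the standard coupling has variance $O(h/N)$. Under the same hypotheses we construct a coupling with variance $O(h^2/N+\min\{h/N,N^{-2}\})$, and we give a matching lower bound, valid for all couplings and all $N$ and $h$. A pair of tau-leap paths still costs $O(1/h)$ operations. The gain, which reaches a factor of $\sqrt N$, comes from carrying the rounding error of a Poisson quantile transform from one step to the next. For stable systems and $h\ge1/N$ the bound persists over exponentially long times. In the classical scaling we obtain, for any Lipschitz function of the final state, an unbiased estimator with standard deviation $\epsilon\le N^{-1/2}$ and expected cost $O(N^{-1}\epsilon^{-2}+\epsilon^{-1/2})$. This removes the factor $(\log N)^2$ from the known complexity bounds.
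\end{abstract}

\section{Introduction}

Reaction networks, epidemics and queues are commonly modeled by continuous time Markov chains on a lattice. When the system size $N$ is large, an exact path contains many jumps, and expected values are expensive to compute. Gillespie's tau-leaping \cite{Gill} lowers the cost of a path by freezing the jump rates over steps of length $h$. Anderson and Higham \cite{AH} combined it with the multilevel method of Giles \cite{Giles08}. Their estimator is built from differences of coupled paths, so the basic question is how small the variance of such a difference can be made.

The paths in \cite{AH} are joined by the \emph{split coupling}, in which they share as many jumps as possible. Anderson, Higham and Sun \cite{AHS14} proved that its variance is $O(h/N)$. For diffusions with noise of size $N^{-1/2}$ they found the smaller order $h^2/N+h/N^2$ \cite{AHS16}. The gap shows in their complexity analysis \cite{AHS18}: to reach accuracy $\epsilon$, multilevel tau-leaping has a leading cost of $N^{-1}\epsilon^{-2}(\log N)^2$, while the multilevel method for the diffusion approximation has no logarithm.

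Later work has improved the method in other respects. For a fixed model, the cost $O(\epsilon^{-2})$ is reached by hybrid simulation \cite{MTV} and by importance sampling \cite{BBT}, without a gain in the dependence on $N$ being established. Lester, Yates and Baker \cite{LYB} improve robustness by driving both paths with the same Poisson processes, following \cite{RSK}. The multi-path coupling of Anderson and Ma \cite{AM} has split-coupled pairs as its marginals. To our knowledge, $h/N$ has remained the best variance bound in the large system regime.

Our aim is to determine the best possible order. It is
\begin{equation}\label{eq:v}
 v(N,h)=\frac{h^2}{N}+\min\Big\{\frac hN,\frac1{N^2}\Big\}.
\end{equation}
We construct a coupling that attains \eqref{eq:v} under the hypotheses of \cite{AHS14}, and a model in which no coupling does better. In that model the bound $h/N$ is sharp for the split coupling. For $N^{-1}\le h\le N^{-1/2}$ it is also a lower bound for every coupling that is Markovian from step to step. The construction therefore has to have memory.

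Several ingredients come from elsewhere. Quantile transforms underlie the strong approximation theory used by Kurtz \cite{Kurtz}. The device of retaining the leftover uniform variable of such a transform appears in Markov chain Monte Carlo \cite{ME}, and making rounding errors telescope is the principle of sigma-delta quantization \cite{DD}. We simulate one path first and then interpolate stored Poisson processes, as in \cite{And08,LYB}. What is new is a way to carry the rounding error that leaves the laws of both paths exact, together with its analysis.

Section~\ref{sec:bn} fixes notation. Section~\ref{sec:var} defines the coupling and proves the variance bounds, Section~\ref{sec:cost} derives the complexity, and Section~\ref{sec:sharp} proves the lower bounds. Section~\ref{sec:conc} concludes. Three technical lemmas are placed in Appendix~\ref{sec:app}.

\section{Background and Notation}\label{sec:bn}

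Consider $d$ species and $K$ reactions, with reaction vectors $\zeta_k\in\R^d$, intensities $\lambda_k:\R^d\to[0,\infty)$ and size parameters $N_k\ge1$. Put $N=\min_kN_k$. For $h>0$ let $\eta_h(s)=\lfloor s/h\rfloor h$, and let $\eta_0(s)=s$. Given independent unit-rate Poisson processes $Y_k$ and a deterministic $x_0$, define
\begin{equation}\label{eq:Z}
 Z_h(t)=x_0+\sum_k\frac{\zeta_k}{N_k}\,Y_k\Big(N_k\int_0^t\lambda_k(Z_h(\eta_h(s)))\,ds\Big).
\end{equation}
Then $X=Z_0$ is the exact process, and $Z_h$ is its tau-leap approximation for $h>0$. The \emph{classical scaling} is $N_k\equiv N$.

This form contains the general scaling of \cite{AHS14}. In the notation used there, reaction $k$ has rate $N^{\gamma+c_k}\lambda_k^N$ and jump size $O(N^{-\rho_k})$, with $c_k\le\rho_k$ and $\rho=\min_k\rho_k\ge0$. One takes $N_k=N^{\rho_k}$, absorbs $N^{c_k-\rho_k}$ into the intensity, and rescales time by $N^\gamma$. Thus our $N$, $h$ and $T$ are their $N^\rho$, $N^\gamma h$ and $N^\gamma T$.

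Let $F=\sum_k\lambda_k\zeta_k$, and define
\[
 z_h(t)=x_0+\int_0^tF(z_h(\eta_h(s)))\,ds,\qquad \xi_h=Z_h-z_h .
\]
So $x=z_0$ solves the reaction rate equation, $z_h$ is its Euler approximation, and $\xi_h$ is the fluctuation.

We compare a coarse path of stepsize $h\in(0,T]$ with a fine path of stepsize $h'$, where either $h'=0$ or $h/h'\in\{2,3,\dots\}$. We write $Z,z,\xi,\eta$ for the coarse objects and $Z',z',\xi',\eta'$ for the fine ones, and set
\[
 e=\xi'-\xi .
\]
We take $J=T/h$ to be an integer, enlarging $T$ if necessary, and put $t_j=jh$. The $L^p$ norm is $\|\cdot\|_p$, with $\|\cdot\|=\|\cdot\|_2$, and $\tilde Y_k(u)=Y_k(u)-u$.

In the split coupling, reaction $k$ fires in both paths at rate $N_k\min\{\lambda_k(Z(\eta(s))),\lambda_k(Z'(\eta'(s)))\}$, and the excess rate drives only the path to which it belongs. For this coupling, and for $f$ with bounded first and second derivatives, \cite[Theorem~1]{AHS14} states that
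\begin{equation}\label{eq:old}
 \Var\big(f(X(t))-f(Z_h(t))\big)\le \bar C_1h^2/N+\bar C_2h/N,\qquad 0\le t\le T,
\end{equation}
with constants that grow exponentially in $T^2$.

The unbiased multilevel method uses the stepsizes $h_\ell=2^{-\ell}T$ and the identity
\begin{equation}\label{eq:tele}
 \E f(X(T))=\E P_0+\sum_{\ell=1}^{L+1}\E[P_\ell-P_{\ell-1}],
\end{equation}
where $P_\ell=f(Z_{h_\ell}(T))$ for $\ell\le L$ and $P_{L+1}=f(X(T))$. The terms are estimated independently. If one sample of term $\ell$ has variance $V_\ell$ and cost $c_\ell$, the least cost of total variance $\epsilon^2$ is $\epsilon^{-2}(\sum_\ell\sqrt{V_\ell c_\ell})^2$, apart from the rounding of sample sizes. Under \eqref{eq:old}, each of about $\log_2N$ levels contributes $N^{-1/2}$ to this sum. That is the origin of the factor $(\log N)^2$.

\section{The Variance of Optimally Coupled Processes}\label{sec:var}

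Our hypothesis on the model is that of \cite{AHS14}.

\medskip\noindent\textbf{Running assumption.} \emph{Each $\lambda_k:\R^d\to[0,\infty)$ is twice differentiable, and $|\zeta_k|$, $\lambda_k$, $|\nabla\lambda_k|$ and the operator norm of the Hessian of $\lambda_k$ are bounded by a constant $B$.}

\medskip\noindent The intensities may vanish. In this section, up to the proof of Theorem~\ref{thm:long}, $c$ denotes a constant depending only on $d,K,B$, and $C$ denotes a constant of the form $ce^{cT}$. We put
\[
 \kappa_k=1+h\sqrt{N_k},\qquad \delta=\frac h{\sqrt N}+\frac1N,\qquad\text{so that}\quad \frac{\kappa_k}{N_k}\le\delta .
\]

\subsection{The carry coupling}

Let $p_s$ be the Poisson mass function with mean $s\ge0$. The sum of a Poisson$(s)$ variable and an independent uniform variable on $[0,1)$ has the continuous distribution function
\[
 G_s(n+v)=\sum_{i<n}p_s(i)+v\,p_s(n),\qquad n\in\Z_{\ge0},\quad 0\le v<1 .
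\]
Let $\Psi_{a,b}=G_b^{-1}\circ G_a$. If $n$ is Poisson$(a)$ and $V$ is an independent uniform variable, then the integer and fractional parts of $\Psi_{a,b}(n+V)$ are independent, and are Poisson$(b)$ and uniform respectively.

Let $\mu_k$ be the law of $V+\theta$, where $V$ is uniform and $\theta$ is independent with the Laplace density $(2\kappa_k)^{-1}\exp(-|\theta|/\kappa_k)$. Draw independent \emph{carries} $\Gamma_{k,0}$ with laws $\mu_k$, and set $\sigma_{k,0}=0$. For $j=0,\dots,J-1$, do the following for each $k$, using fresh randomness.
\begin{enumerate}[(i)]
\item Set
\[
 a_{k,j}=N_k\int_{t_j}^{t_{j+1}}\lambda_k\big(z'(\eta'(s))+\xi(t_j)\big)\,ds,\qquad b_{k,j}=N_kh\,\lambda_k(Z(t_j)),
\]
and $\sigma_{k,j+1}=\sigma_{k,j}+a_{k,j}$.
\item Draw $n_{k,j}$ from Poisson$(a_{k,j})$. Independently, draw $V_{k,j}\in[0,1)$ from the density $\varphi_{k,j}(v)$ proportional to $\exp(-|\Gamma_{k,j}-v|/\kappa_k)$.
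\item Let $\hat n_{k,j}$ and $\hat V_{k,j}$ be the integer and fractional parts of $\Psi_{a_{k,j},b_{k,j}}(n_{k,j}+V_{k,j})$. Set
\[
 \Gamma_{k,j+1}=\Gamma_{k,j}+\hat V_{k,j}-V_{k,j}.
\]
\item Draw independent uniform variables $U_{k,j,i}$, $i\ge1$. Give $Z$ a jump $\zeta_k/N_k$ at the times $t_j+hU_{k,j,i}$, $i\le\hat n_{k,j}$. Give $Y_k$ a point at each of $\sigma_{k,j}+a_{k,j}U_{k,j,i}$, $i\le n_{k,j}$.
\end{enumerate}
Finally, continue each $Y_k$ beyond $\sigma_{k,J}$ by an independent unit-rate Poisson process, and let $Z'$ solve \eqref{eq:Z} with stepsize $h'$ and these $Y_k$. We call $(Z,Z')$ the \emph{carry coupling}.

The number $a_{k,j}$ is a forecast, made from the coarse path, of how far the fine path will advance along $Y_k$ during step $j$. Step (iii) converts the count over that stretch into a count with the mean required by the coarse path. Doing so involves rounding. With a new uniform variable in each step the rounding errors would accumulate, but here they telescope into $\Gamma_{k,j}-\Gamma_{k,0}$.

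Let $\cG_j$ be generated by the initial states and everything drawn before step $j$. Let $\cF_j\subset\cG_j$ be generated by the initial states and the counts $\hat n_{k,i}$, $i<j$. As usual, we assign unit cost to the generation of a uniform, Poisson or binomial variable and to a function evaluation. This includes the Poisson distribution function and its inverse, for which see \cite{Giles16}.

\begin{lemma}\label{lem:valid}
Each $\Gamma_{k,j}$ has law $\mu_k$. Given $\cG_j$, the processes $Y_k(\sigma_{k,j}+\cdot)-Y_k(\sigma_{k,j})$ are independent unit-rate Poisson processes. The paths $Z$ and $Z'$ have the laws of $Z_h$ and $Z_{h'}$. If $h'>0$, their values at $t_0,\dots,t_J$ can be generated in $O(T/h')$ operations.
\end{lemma}

\begin{proof}
We show by induction that, given $\cF_j$, the carries $\Gamma_{k,j}$ are independent with laws $\mu_k$. Assume this for $j$, and put $\theta_{k,j}=\Gamma_{k,j}-V_{k,j}$. The function $\varphi_{k,j}$ is the conditional density of $V$ given $V+\theta=\Gamma_{k,j}$, and $a_{k,j},b_{k,j}$ are $\cF_j$-measurable. So, given $\cF_j$, the $3K$ variables $n_{k,j},V_{k,j},\theta_{k,j}$ are independent, with Poisson$(a_{k,j})$, uniform and Laplace laws. Hence the same holds for $\hat n_{k,j},\hat V_{k,j},\theta_{k,j}$, with $b_{k,j}$ in place of $a_{k,j}$. Since $\Gamma_{k,j+1}=\hat V_{k,j}+\theta_{k,j}$, the induction is complete. We have also shown that the counts $\hat n_{k,j}$ are those of tau-leaping. The $U_{k,j,i}$ are independent of all counts, so $Z$ has the law of $Z_h$.

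The second assertion holds for $j=J$. Given $\cG_j$, step $j$ produces independent Poisson processes on intervals of the known lengths $a_{k,j}$. If the assertion holds for $j+1$, these are followed by Poisson processes independent of $\cG_{j+1}$, so it holds for $j$. The case $j=0$ gives the law of $Z'$.

Steps (i)--(iii) cost $O(h/h')$ and determine $Z(t_j)$ and $Y_k(\sigma_{k,j})$. The fine path needs $Y_k$ at a nondecreasing sequence of $T/h'$ points. Given the values already known, each new value is obtained from its nearest known neighbors by one binomial or Poisson variable. The $U_{k,j,i}$ need not be generated.
\end{proof}

\subsection{Statements and proofs of the main results}

\begin{theorem}\label{thm:main}
Let the running assumption hold. Join $Z$ and $Z'$ by the carry coupling if $h\ge1/N$, and by the split coupling if $h<1/N$. Then, for $0\le t\le T$,
\begin{equation}\label{eq:main1}
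 \E\big|(Z'(t)-z'(t))-(Z(t)-z(t))\big|^2\le C\,v(N,h).
\end{equation}
If the first and second partial derivatives of $f:\R^d\to\R$ are bounded by $L_f$, then
\begin{equation}\label{eq:main2}
 \Var\big(f(Z'(t))-f(Z(t))\big)\le CL_f^2\Big(\frac{h^2}N+\min\Big\{\frac hN,\frac1{N^2}\Big\}\Big).
\end{equation}
\end{theorem}

For $h\ge1/N$, \eqref{eq:main2} improves on \eqref{eq:old} by the factor $h+(Nh)^{-1}$, which is $2N^{-1/2}$ at $h=N^{-1/2}$. The constant is exponential in $T$ rather than $T^2$. In the notation of \cite{AHS14}, the bound is a multiple of $N^{-\rho}(N^\gamma h)^2+\min\{N^{-\rho}N^\gamma h,N^{-2\rho}\}$.

Both \eqref{eq:old} and \eqref{eq:main2} become uninformative in the stiff regime $\gamma>0$, where our $T$ is a power of $N$. The next result covers this regime for stable systems. Let $\Phi(t,s)$ be the propagator of $\dot u=DF(x(t))u$, and let $\mathcal S$ be the span of the $\zeta_k$. To \emph{restart} the carry coupling is to run it again from the current states, with new carries and new Poisson processes.

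\begin{theorem}\label{thm:long}
Let the running assumption hold, and suppose that for some $\Lambda,\omega>0$,
\[
 |\Phi(t,s)u|\le\Lambda\exp(-\omega(t-s))\,|u|\qquad\text{for all } u\in\mathcal S,\ 0\le s\le t .
\]
There are positive constants $T_0,h_0,c_0,C_0$, depending only on $d,K,B,\Lambda,\omega$, with the following property. If $h\le h_0$ and the carry coupling is restarted after every $\lceil T_0/h\rceil$ steps, then for all $0\le t\le\exp(c_0N)$ the left sides of \eqref{eq:main1} and \eqref{eq:main2} are at most $C_0\delta^2$ and $C_0L_f^2\delta^2$.
\end{theorem}

The hypothesis holds, for example, when $x(t)$ tends to an equilibrium that is linearly stable within $x_0+\mathcal S$.

We prove Theorem~\ref{thm:main} through four lemmas.

\begin{lemma}\label{lem:apriori}
For $g\in\{h,h'\}$,
\begin{equation}\label{eq:apriori}
 \sup_{t\le T}|z_g(\eta_g(t))-x(t)|\le Ch,\qquad \Big\|\sup_{t\le T}|\xi_g(t)|\Big\|_4\le CN^{-1/2}.
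\end{equation}
\end{lemma}

\begin{proof}
The first bound is the usual estimate for Euler's method. For the second, represent $Z_g$ by \eqref{eq:Z}. The argument of $Y_k$ is at most $BN_kT$ and $F$ is Lipschitz, so Gronwall's inequality gives
\begin{equation}\label{eq:W}
 \sup_{t\le T}|\xi_g(t)|\le C(|\xi_g(0)|+W),\qquad W=\sum_k\frac1{N_k}\sup_{u\le BN_kT}|\tilde Y_k(u)| .
\end{equation}
Here $\xi_g(0)=0$. Doob's inequality and $\E\tilde Y_k(u)^4=3u^2+u$ give $\|W\|_4\le CN^{-1/2}$.
\end{proof}

The next three lemmas concern the carry coupling, and use the initial data only through \eqref{eq:apriori}. They therefore also apply to a restarted run for which \eqref{eq:apriori} holds. Define
\begin{align*}
 \sigma_k(t)&=N_k\int_0^t\lambda_k\big(z'(\eta'(s))+\xi(\eta(s))\big)\,ds,&
 \tau_k'(t)&=N_k\int_0^t\lambda_k(Z'(\eta'(s)))\,ds .
\end{align*}
Let $\bar\sigma_k$ be the linear interpolant of the values $\sigma_k(t_j)=\sigma_{k,j}$. The first integrand varies by at most $ch$ during a step, so
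\begin{equation}\label{eq:interp}
 |\sigma_k(t)-\bar\sigma_k(t)|\le cN_kh^2\le c\kappa_k^2 .
\end{equation}
Let $M_k'(t)=\tilde Y_k(\tau_k'(t))$. Let $M_k(t)$ be the number of firings of reaction $k$ in $Z$ up to time $t$, minus $N_k\int_0^t\lambda_k(Z(\eta(s)))\,ds$.

\begin{lemma}\label{lem:carry}
For $t\le T$, we have $\|M_k(t)-\tilde Y_k(\bar\sigma_k(t))\|\le C\kappa_k$.
\end{lemma}

\begin{proof}
We drop the index $k$, except in $N_k$. Put $H_j=(\sqrt{a_j}-\sqrt{b_j})^2$. During step $j$ we have $|z'(\eta'(s))-z(t_j)|\le Ch$. The triangle inequality in $L^2[t_j,t_{j+1}]$ and Lemma~\ref{lem:sqrt} give
\[
 H_j\le N_k\int_{t_j}^{t_{j+1}}\Big(\sqrt{\lambda(z'(\eta'(s))+\xi(t_j))}-\sqrt{\lambda(z(t_j)+\xi(t_j))}\Big)^2ds\le CN_kh^3 .
\]
Hence, surely, $\sum_jH_j\le C\kappa^2$. Also $|a_j-b_j|\le CN_kh^2\le C\kappa^2$, since $\lambda$ is Lipschitz.

Let $D_j=(\hat n_j+\hat V_j-b_j)-(n_j+V_j-a_j)$. Given $\cG_j$, the variables $n_j$ and $V_j$ are independent. The density $\varphi_j$ of $V_j$ is at most $\exp(1/\kappa)\le3$, and it has Lipschitz constant at most $3/\kappa$. Lemma~\ref{lem:quantile} therefore gives
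\[
 \E[D_j^2\mid\cG_j]\le4H_j,\qquad |\E[D_j\mid\cG_j]|\le120H_j/\kappa .
\]
Splitting $\sum_{i<j}D_i$ into a martingale and a sum of conditional means, we find $\|\sum_{i<j}D_i\|\le C\kappa$. By the definition of the carry,
\[
 M(t_j)-\tilde Y(\sigma_j)=\sum_{i<j}\big[(\hat n_i-b_i)-(n_i-a_i)\big]=\sum_{i<j}D_i-\Gamma_j+\Gamma_0 .
\]
Lemma~\ref{lem:valid} gives $\|\Gamma_j\|^2=2\kappa^2+\frac13$. This proves the claim at grid times.

Now let $t=t_j+\alpha h$ with $0<\alpha<1$. By step (iv), the change in $M-\tilde Y\circ\bar\sigma$ over $[t_j,t]$ is $\alpha(D_j+V_j-\hat V_j)$, plus or minus a centered binomial variable with $|\hat n_j-n_j|$ trials. The first term has norm at most $C\kappa$. The second has second moment at most $\E|\hat n_j-n_j|\le\E|a_j-b_j|+\|D_j\|+1\le C\kappa^2$.
\end{proof}

We next estimate the error of the forecast.

\begin{lemma}\label{lem:clock}
For $t\le T$,
\[
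 \Big\|\frac{\tau_k'(t)-\sigma_k(t)}{N_k}-\int_0^t\nabla\lambda_k(x(s))\cdot e(\eta(s))\,ds\Big\|\le C\delta .
\]
\end{lemma}

\begin{proof}
Let $\xi^*=\sup_{t\le T}(|\xi(t)|+|\xi'(t)|)$. Taylor expansion about $z'(\eta'(s))$ and \eqref{eq:apriori} give
\[
 \frac{\tau_k'(t)-\sigma_k(t)}{N_k}=\int_0^t\nabla\lambda_k(x(s))\cdot\big[\xi'(\eta'(s))-\xi(\eta(s))\big]\,ds+r,\qquad |r|\le C(h+\xi^*)\xi^* ,
\]
and $\|r\|\le C\delta$. The bracket equals $e(\eta(s))+\xi'(\eta'(s))-\xi'(\eta(s))$.

Let $\cM=\sum_l\zeta_lM_l'/N_l$, which is a martingale in the filtration of the reaction counts of $Z'$. Then $\xi'(\eta'(s))-\xi'(\eta(s))$ differs from $\cM(\eta'(s))-\cM(\eta(s))$ by at most $ch\xi^*$. The variables
\[
 \int_{t_j}^{\min\{t_{j+1},t\}}\nabla\lambda_k(x(s))\cdot\big[\cM(\eta'(s))-\cM(t_j)\big]\,ds,\qquad t_j<t,
\]
are martingale differences, each of norm at most $ch\sqrt{h/N}$. There are at most $T/h$ of them, so their sum has norm at most $Ch/\sqrt N$.
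\end{proof}

\begin{lemma}\label{lem:linear}
Define $w$ by
\[
 e(t)=e(0)+\int_0^tDF(x(s))\,e(\eta(s))\,ds+w(t).
\]
For every $\vartheta\in(0,1]$ and $t\le T$,
\[
 \|w(t)\|\le C\delta/\vartheta+c\vartheta\int_0^t\|e(\eta(s))\|\,ds .
\]
\end{lemma}

\begin{proof}
Subtracting the equations for $\xi'$ and $\xi$ gives
\begin{equation}\label{eq:e}
 e(t)=e(0)+\sum_k\zeta_k\Big[\frac{M_k'(t)-M_k(t)}{N_k}+\frac{\tau_k'(t)-\sigma_k(t)}{N_k}+r_k(t)\Big],
\end{equation}
where, with the argument $s$ suppressed,
\[
 r_k(t)=\int_0^t\big[\lambda_k(z'(\eta')+\xi(\eta))-\lambda_k(z'(\eta'))-\lambda_k(z(\eta)+\xi(\eta))+\lambda_k(z(\eta))\big]\,ds .
\]
The bound on the Hessian gives $|r_k(t)|\le Ch\sup|\xi|$, so $\|r_k(t)\|\le C\delta$. By Lemma~\ref{lem:clock}, the middle terms of \eqref{eq:e} add up to $\int_0^tDF(x(s))e(\eta(s))\,ds$, with an error of norm at most $C\delta$. It remains to bound $M_k'-M_k$.

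For $u\ge0$ put
\[
 \Xi(u)=\sup_{r\ge0}\big(|\tilde Y_k(u+r)-\tilde Y_k(u)|-\vartheta r/\kappa_k\big)\ge0 .
\]
Whichever of $\bar\sigma_k(t)$ and $\tau_k'(t)$ is the smaller,
\begin{equation}\label{eq:two}
 |M_k'(t)-\tilde Y_k(\bar\sigma_k(t))|\le\Xi(\bar\sigma_k(t))+\Xi(\tau_k'(t))+\vartheta|\tau_k'(t)-\bar\sigma_k(t)|/\kappa_k .
\end{equation}
After each of these two random points, the increments of $Y_k$ form a unit-rate Poisson process. For $\bar\sigma_k(t)$ this follows from Lemma~\ref{lem:valid}, since $\bar\sigma_k(t)-\sigma_{k,j}$ is $\cG_j$-measurable when $t\in[t_j,t_{j+1}]$. For $\tau_k'(t)$ it follows from the strong Markov property. Indeed, until $\tau_k'$ passes $u$, equation \eqref{eq:Z} uses $Y_k$ only on $[0,u]$. So $\tau_k'(t)$ is a stopping time for the filtration of $Y_k$, enlarged by the initial states and all the other $Y_l$; compare \cite[Lemma~3.1]{AGK}. The two points need not be stopping times for a common filtration.

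By Lemma~\ref{lem:max}, each $\Xi$ term in \eqref{eq:two} has norm at most $2\kappa_k/\vartheta$. With \eqref{eq:interp} and Lemma~\ref{lem:carry} we obtain
\[
 \|M_k'(t)-M_k(t)\|\le C\kappa_k/\vartheta+\vartheta\|\tau_k'(t)-\sigma_k(t)\| .
\]
Divide by $N_k$, and use $\kappa_k/N_k\le\delta$ and Lemma~\ref{lem:clock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h\ge1/N$. Apply Lemma~\ref{lem:linear} with $\vartheta=1$ and $e(0)=0$. Gronwall's inequality for $\sup_{s\le t}\|e(s)\|$, which is finite by \eqref{eq:apriori}, gives $\|e(t)\|\le C\delta$. Since $\delta^2\le2v(N,h)$, this is \eqref{eq:main1}.

For $h<1/N$ we recall the argument of \cite{AH}. Put $\Delta=Z'-Z$ and $\rho_k(s)=\lambda_k(Z'(\eta'(s)))-\lambda_k(Z(\eta(s)))$. Under the split coupling, reaction $k$ changes $\Delta$ at rate $N_k|\rho_k|$. Hence
\[
 \E|\Delta(t)|\le c\sum_k\int_0^t\E|\rho_k|\,ds,\qquad
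 \|\Delta(t)\|\le c\sum_k\Big[\int_0^t\|\rho_k\|\,ds+\Big(\frac1N\int_0^t\E|\rho_k|\,ds\Big)^{1/2}\Big].
\]
Moreover $|\rho_k(s)|\le c|\Delta(\eta(s))|+c|Z'(\eta'(s))-Z'(\eta(s))|$. The last term has mean at most $ch$ and norm at most $c(h+\sqrt{h/N})$. Gronwall's inequality gives first $\E|\rho_k|\le Ch$, and then $\|\Delta(t)\|\le C(h+\sqrt{h/N})$. Since $|z'-z|\le Ch$ and $h^2\le h/N$, \eqref{eq:main1} follows.

Finally, at time $t$,
\begin{align*}
 f(Z')-f(Z)-[f(z')-f(z)]={}&[f(z'+\xi')-f(z'+\xi)]\\
 &+[f(z'+\xi)-f(z')-f(z+\xi)+f(z)] .
\end{align*}
The right side is bounded by $CL_f(|e|+h|\xi|)$, and $f(z')-f(z)$ is deterministic. This gives \eqref{eq:main2}.
\end{proof}

The global bounds on the intensities can be dropped when $f$ is bounded.

\begin{corollary}\label{cor:local}
Consider a nonexplosive model with arbitrary nonnegative intensities. Suppose that, within distance $r>0$ of $x([0,T])$, they agree with intensities that satisfy the running assumption. Let $f$ and its first and second derivatives be bounded. Then, for small enough $h$, the carry coupling satisfies $\Var(f(Z'(t))-f(Z(t)))=O(h^2/N+N^{-2})$ for $t\le T$.
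\end{corollary}

\begin{proof}
Run the construction for both sets of intensities from the same uniform variables. Let $Ch\le r/2$, with $C$ as in \eqref{eq:apriori}. On the event that $|\xi|,|\xi'|\le r/2$ on $[0,T]$ in the regular model, intensities are evaluated only where the two sets agree, so the runs coincide. By \eqref{eq:apriori}, the complement has probability $O(N^{-2})$. The bound $\|e(t)\|\le C\delta$ for the regular model holds for every $h$, and the claim follows.
\end{proof}

In the classical scaling with $N$ large, this covers nonexplosive mass-action kinetics of any order whenever $x([0,T])$ lies in the open positive orthant.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Choose $T_0\ge1$ with $\Lambda\exp(-\omega T_0)\le\frac14$. Let $h\le1$ and $T_1=h\lceil T_0/h\rceil\le T_0+1$. Write $I_i=[iT_1,(i+1)T_1]$ and $u_i=u(iT_1)$. In this proof, constants depend only on $d,K,B,\Lambda,\omega$.

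Suppose that $g\in\{h,h'\}$, $u_i\in\mathcal S$, and on $I_i$
\[
 u(t)=u_i+\int_{iT_1}^tDF(x(s))\,u(\eta_g(s))\,ds+w(t).
\]
Then, in either the Euclidean or the $L^2$ norm,
\begin{equation}\label{eq:contract}
 \|u_{i+1}\|\le(\tfrac14+Ch)\|u_i\|+C\sup_{I_i}\|w\| .
\end{equation}
Indeed, Gronwall's inequality gives $\sup\|u\|\le C(\|u_i\|+\sup\|w\|)$. The derivative of $u-w$ differs from $DF(x(s))(u-w)(s)$ by at most $C(h\sup\|u\|+\sup\|w\|)$ in norm, so \eqref{eq:contract} follows by variation of constants. We apply it three times.

First let $u=z_g-x$. Gronwall's inequality gives $\sup_{I_i}|u|\le C(|u_i|+h)$, and Taylor expansion gives $\sup|w|\le C(h+|u_i|^2)$. Thus $|u_{i+1}|\le(\frac14+Ch+C|u_i|)|u_i|+Ch$. For small $h$, induction yields $|z_g-x|\le Ch$ at all times.

Next let $u=\xi_g$. Only its marginal law matters, so we may drive it by new Poisson processes on each $I_i$. Let $W_i$ be the corresponding variable in \eqref{eq:W}. Then $\sup_{I_i}|u|\le C(|u_i|+W_i)$. Taylor expansion and \eqref{eq:contract} give
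\[
 |u_{i+1}|\le(\tfrac14+Ch+C|u_i|)|u_i|+C(W_i+W_i^2).
\]
Take $h$ and a constant $r>0$ small. On the event $E_i=\{W_l\le r\text{ for all }l<i\}$, induction gives $|u_{l+1}|\le\frac12|u_l|+CW_l$ for $l<i$. Hence $\|u_i1_{E_i}\|_4\le CN^{-1/2}$.

Lemma~\ref{lem:max}, with $\kappa=\max\{1,2KBT_1/r\}$, gives $\Prob(W_l>r)\le C\exp(-c_1N)$ for some $c_1>0$. Since $F$ is bounded, we always have $|u_i|\le C\sum_{l<i}(1+W_l)$, so $\|u_i\|_8\le Ci$. By H\"older's inequality,
\[
 \|u_i1_{E_i^c}\|_4\le Ci^{9/8}\exp(-c_1N/8)\le CN^{-1/2}\qquad\text{for } i\le\exp(c_0N),\quad c_0=c_1/10 .
\]
Thus \eqref{eq:apriori} holds on each of these intervals, with a uniform constant.

Last let $u=e$, and apply Lemma~\ref{lem:linear} on $I_i$. With $\vartheta=1$ it gives $\sup_{I_i}\|e\|\le C(\|e_i\|+\delta)$. With general $\vartheta$ and \eqref{eq:contract} it then gives
\[
 \|e_{i+1}\|\le(\tfrac14+Ch+C\vartheta)\|e_i\|+C\delta/\vartheta .
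\]
Fix $\vartheta$ and $h_0$ so that the first factor is at most $\frac12$. Then $\|e(t)\|\le C\delta$ for $t\le\exp(c_0N)$. The variance bound follows as in Theorem~\ref{thm:main}.
\end{proof}

\section{Consequences for the Cost}\label{sec:cost}

In this section we use the classical scaling and fix $T$. Constants may depend on $d,K,B,T$ and $f$. Let $L$ be the least nonnegative integer with $h_L\le1/N$. The carry coupling is used on levels $1,\dots,L$ of \eqref{eq:tele}, and the split coupling on level $L+1$. A sample on level $\ell$ has expected cost $O(2^\ell)$, and $2^L$ is of order $N$.

\begin{theorem}\label{thm:cost}
Let the running assumption hold, and let $0<\epsilon\le N^{-1/2}$.
\begin{enumerate}[(a)]
\item If $f$ has bounded first and second derivatives, the unbiased estimator based on \eqref{eq:tele} attains variance $\epsilon^2$ at expected cost $O(N^{-1}\epsilon^{-2}+N)$.
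\item If $f$ is Lipschitz, there is an unbiased estimator of $\E f(X(T))$ with variance at most $\epsilon^2$ and expected cost $O(N^{-1}\epsilon^{-2}+\epsilon^{-1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given positive numbers $w_0,\dots,w_{L+1}$ and $A$, put $S=\sum_\ell(2^\ell w_\ell)^{1/2}$ and $\nu_\ell=A\epsilon^{-2}S(2^{-\ell}w_\ell)^{1/2}$. Then
\begin{equation}\label{eq:alloc}
 \sum_\ell w_\ell/\nu_\ell=\epsilon^2/A,\qquad \sum_\ell2^\ell\nu_\ell=A\epsilon^{-2}S^2 .
\end{equation}

(a) By Lemma~\ref{lem:apriori} and Theorem~\ref{thm:main}, level $\ell$ has variance $O(w_\ell)$ with $w_\ell=4^{-\ell}N^{-1}+N^{-2}$. Both resulting sums are geometric, so $S=O(N^{-1/2}+2^{L/2}N^{-1})=O(N^{-1/2})$. Take $\lceil\nu_\ell\rceil$ samples on level $\ell$, with $A$ a large constant. Rounding up adds $O(N)$ to the cost.

(b) We recenter each level and randomize the sample sizes, the latter as in \cite{RG,Vihola}. Let $\ell_*$ be the least integer with $4^{-\ell_*}\le\epsilon$. Let $y_\ell$ be the approximation to $x(T)$ given by Heun's method with stepsize $h_{\max\{\ell,\ell_*\}}$. Its error is at most a constant times the square of that stepsize. Redefine
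\[
 P_{-1}=f(y_0),\qquad P_\ell=f\big(y_\ell+\xi_{h_\ell}(T)\big)\quad(0\le\ell\le L),\qquad P_{L+1}=f(X(T)),
\]
and put $\Delta_\ell=P_\ell-P_{\ell-1}$. We have $y_\ell=y_{\ell-1}$ for $1\le\ell\le\ell_*$, and $|y_L-x(T)|=O(1/N)$. So Lemma~\ref{lem:apriori} and \eqref{eq:main1} bound the second moments:
\[
 \E\Delta_\ell^2=O(w_\ell),\qquad w_\ell=4^{-\ell}N^{-1}+N^{-2}+16^{-\ell}1_{\{\ell>\ell_*\}},\qquad 0\le\ell\le L+1 .
\]
Now $S=O(N^{-1/2}+\epsilon^{3/4})$. Let $m_\ell\in\{\lfloor\nu_\ell\rfloor,\lceil\nu_\ell\rceil\}$ be independent with means $\nu_\ell$, so that $\Var(m_\ell)\le\nu_\ell$. With independent samples $\Delta_{\ell,i}$, set
\[
 \widehat Q=f(y_0)+\sum_{\ell=0}^{L+1}\frac1{\nu_\ell}\sum_{i=1}^{m_\ell}\Delta_{\ell,i}.
\]
This is unbiased, and its variance is at most $\sum_\ell\E\Delta_\ell^2/\nu_\ell$. By \eqref{eq:alloc} that is at most $\epsilon^2$ for a large constant $A$, and the samples have expected cost $O(N^{-1}\epsilon^{-2}+\epsilon^{-1/2})$. Computing $y_0$ costs $O(\epsilon^{-1/2})$. The other deterministic quantities on level $\ell$ cost $O(2^\ell)$ and are computed only if $m_\ell\ge1$. Drawing the $m_\ell$ costs $O(L+1)=O(\epsilon^{-1/2})$.
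\end{proof}

For $\epsilon=N^{-\alpha}$ with $\alpha\ge\frac12$, part (b) compares as follows with the costs in \cite[Table~1]{AHS18}.
\begin{center}
\begin{tabular}{lll}\hline
Method & Cost & Unbiased\\\hline
Multilevel tau-leaping, exact final level & $N^{2\alpha-1}(\log N)^2+N$ & yes\\
Multilevel tau-leaping, no exact level & $N^{2\alpha-1}(\log N)^2+N^\alpha$ & no\\
Multilevel diffusion approximation & $N^{2\alpha-1}+N^\alpha$ & no\\
Single-level midpoint tau-leaping & $N^{2.5\alpha-1}+N^{\alpha/2}$ & no\\
Theorem~\ref{thm:cost}(b) & $N^{2\alpha-1}+N^{\alpha/2}$ & yes\\\hline
\end{tabular}
\end{center}
When $\Var f(X(T))$ has order $1/N$, the term $N^{-1}\epsilon^{-2}$ is what a plain sample mean would cost if exact samples of $X(T)$ were available at unit cost. The term $\epsilon^{-1/2}$ is the cost of solving the reaction rate equation by a second order method.

\section{A Test of Sharpness}\label{sec:sharp}

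Call a coupling \emph{stepwise} if there is a filtration $(\cH_j)$ with respect to which both $(Z(t_j))$ and $(Z'(t_j))$ are Markov chains with their own transition laws. The split coupling is stepwise. So is any coupling that uses fresh randomness in each step to draw both increments from their correct conditional laws, such as the ordinary quantile coupling.

\begin{example}\label{ex}
Let $d=K=2$, $N_1=N_2=N$, $\zeta_1=(1,0)$, $\zeta_2=(0,1)$, $x_0=0$ and $T=\frac18$. Let $\lambda_1=1$, and let $\lambda_2(x)=\exp(-x_1)$ for $x_1\ge0$, extended so that the running assumption holds. The first species is produced at a constant rate and represses the second.
\end{example}

In the following, subscripts on $Z$ and $Z'$ denote coordinates.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that the following hold in Example~\ref{ex}, for all $N\ge1$ and all admissible $h,h'$.
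\begin{enumerate}[(a)]
\item Every coupling has $\max_j\Var(Z_2(t_j)-Z_2'(t_j))\ge c\,v(N,h)$.
\item The split coupling has $\Var(Z_2(T)-Z_2'(T))\ge ch/N$.
\item If $N^{-1}\le h\le N^{-1/2}$, every stepwise coupling has $\sum_{i=1}^2\Var(Z_i(T)-Z_i'(T))\ge ch/N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both $NZ_1$ and $NZ_1'$ are Poisson processes of rate $N$. Put $\beta=N(1-\exp(-1/N))$, which lies in $[0.63,1]$. Then $\E\exp(-Z_1(s))=\exp(-\beta s)$, and the covariance function of $\exp(-Z_1)$ is
\[
 \chi(s,r)=\exp(-\beta(s+r))\big(\exp(\beta^2\min\{s,r\}/N)-1\big).
\]
On $[0,T]^2$, $\chi$ is bounded by $1/N$ and has Lipschitz constant at most $1/N$ in each variable.

Given $Z_1$, the count $NZ_2(t)$ is Poisson with mean $N\int_0^t\exp(-Z_1(\eta(s)))\,ds$, and likewise for $Z'$. Let $R_j=N(Z_2(t_j)-Z_2'(t_j))\in\Z$. Its mean does not depend on the coupling, and equals
\[
 g_j=N\int_0^{t_j}\big[\exp(-\beta\eta(s))-\exp(-\beta\eta'(s))\big]\,ds .
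\]
Put $q=N\int_0^h(\eta'-\eta)\,ds=Nh(h-h')/2$, so that $Jq\ge Nh/32$. Since $\frac12\le\beta\exp(-\beta s)\le1$ on $[0,T]$,
\begin{equation}\label{eq:g}
 q/2\le g_{j+1}-g_j\le q\le Nh^2/2,\qquad g_J\ge Jq/2\ge Nh/64 .
\end{equation}

(a) We have $\Var(NZ_2(T))=\E NZ_2(T)+N^2\iint_{[0,T]^2}\chi(\eta(s),\eta(r))\,ds\,dr\le N$, and likewise for $Z'$. The two variances differ by at least $g_J-2TJq\ge Jq/4\ge Nh/128$. The standard deviations therefore differ by at least $h\sqrt N/256$, and so
\begin{equation}\label{eq:sd}
 \sqrt{\Var(R_J)}\ge h\sqrt N/256 .
\end{equation}
This proves (a) if $Nh^2\ge1$. Suppose $Nh^2<1$. An integer variable with mean $g$ has variance at least $\frac12\dist(g,\Z)$. By \eqref{eq:g}, either $Nh/64\le g_J\le\frac14$, or some $g_j$ lies in $[\frac14,\frac34]$. Hence $\max_j\Var(R_j)\ge c\min\{Nh,1\}$. Together with \eqref{eq:sd}, this gives (a).

(b) Here $Z_1=Z_1'$, and $\lambda_2(Z(\eta(s)))\ge\lambda_2(Z'(\eta'(s)))$. Given $Z_1$, the variable $R_J$ is Poisson. Thus $\Var(R_J)\ge g_J$.

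(c) Put $A_j=N(Z_1(t_j)-Z_1'(t_j))$ and $\Sigma^2=\Var(A_J)+\Var(R_J)$. Since $(A_j)$ is a martingale with mean zero, $\|A_j\|\le\Sigma$. With $\tilde h=\int_0^h\exp(-\beta\eta'(s))\,ds\le h$,
\[
 d_j:=\E[R_{j+1}-R_j\mid\cH_j]=Nh\exp(-Z_1(t_j))-N\tilde h\exp(-Z_1'(t_j)).
\]
Note that $N(h-\tilde h)=g_1$, and put $\pi_j=g_1\exp(-Z_1(t_j))$. Then
\[
 |d_j-\pi_j|\le h|A_j|,\qquad 0\le\pi_j\le\tfrac12,\qquad \sum_{j<J}\E\pi_j=g_J,\qquad \Var(\pi_j)\le q^2/N .
\]
The variable $Q=R_J-\sum_{j<J}d_j$ is a sum of martingale differences. Each increment of $R$ is an integer, so
\[
 \E Q^2\ge\tfrac12\sum_{j<J}\E\dist(d_j,\Z)\ge\tfrac12(g_J-T\Sigma).
\]
On the other hand, $\E Q=0$, so $\|Q\|\le\Sigma+T\Sigma+Jq/\sqrt N\le18\Sigma$ by \eqref{eq:sd}. Therefore $Nh/64\le\Sigma+648\Sigma^2$. Since $Nh\ge1$, this forces $\Sigma^2\ge cNh$.
\end{proof}

Part (a) shows that Theorem~\ref{thm:main} is optimal up to its constant. By part (c), any stepwise coupling has $V_\ell c_\ell\ge c/N$ on about $\frac12\log_2N$ levels when \eqref{eq:tele} is used to estimate the mean vector in Example~\ref{ex}. With such couplings the factor $(\log N)^2$ is unavoidable.

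\section{Conclusions}\label{sec:conc}

Under the running assumption, the smallest variance that a coupling of tau-leap paths can guarantee has order $h^2/N+\min\{h/N,N^{-2}\}$. The first term reflects the different spreads of the two paths, and the second reflects the lattice on which they live. The carry coupling attains this order for $h\ge1/N$ with no increase in the order of the cost per pair.

The lower bounds concern couplings, not arbitrary estimators, and the cost bounds concern functions of the final state in the classical scaling. We have not tested the method numerically. Its practical value at moderate $N$ will depend on the constants and on the expense of Poisson quantiles. Functionals of the whole path, and the optimal cost when the $N_k$ have different orders, remain to be studied.

\appendix
\section{Technical Lemmas}\label{sec:app}

The first lemma is Glaeser's inequality \cite{Glaeser}. It is the reason no lower bound on the intensities is needed.

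\begin{lemma}\label{lem:sqrt}
Under the running assumption, $\sqrt{\lambda_k}$ has Lipschitz constant at most $\sqrt{B/2}$.
\end{lemma}

\begin{proof}
Taylor's theorem gives $0\le\lambda_k(y-\nabla\lambda_k(y)/B)\le\lambda_k(y)-|\nabla\lambda_k(y)|^2/(2B)$. Hence $|\nabla\sqrt{\lambda_k+\varepsilon}|\le\sqrt{B/2}$ for every $\varepsilon>0$. Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:quantile}
Let $a,b\ge0$, let $n$ be Poisson$(a)$, and let $V$ be an independent uniform variable. Put
\[
 D=\Psi_{a,b}(n+V)-(n+V)-(b-a),\qquad H=(\sqrt a-\sqrt b)^2 .
\]
Then $\E D^2\le\frac43H$. If $\varphi:[0,1]\to\R$ has Lipschitz constant $\Lambda$, then $|\E[D\varphi(V)]|\le40\Lambda H$.
\end{lemma}

\begin{proof}
Let $U=G_a(n+V)$, which is uniform, and let $w_s=G_s^{-1}(U)$ for $s\ge0$. Its integer part $n_s$ and fractional part $v_s$ are independent, and are Poisson$(s)$ and uniform. We have $v_a=V$ and $D=(w_b-b)-(w_a-a)$.

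The map $s\mapsto w_s$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, and it takes integer values at only countably many $s$. For an integer $m\ge0$ and $0<v<1$,
\[
 \partial_sG_s(m+v)=-(1-v)p_s(m-1)-vp_s(m),\qquad p_s(m-1)=\frac ms\,p_s(m).
\]
Implicit differentiation gives, for almost every $s$,
\begin{equation}\label{eq:flow}
 \frac{dw_s}{ds}=v_s+(1-v_s)\frac{n_s}s=1+\psi_s,\qquad \psi_s=\frac{(1-v_s)(n_s-s)}s .
\end{equation}
Thus $D=\int_a^b\psi_s\,ds$. Since $\|\psi_s\|=(3s)^{-1/2}$, Minkowski's inequality gives the first claim.

Put $\Delta=|b-a|$ and $\mu=\min\{a,b\}$. By \eqref{eq:flow}, $w_s$ is nondecreasing, so $\E|w_b-w_a|=\Delta$ and $\E|D|\le2\Delta$. As $\E D=0$,
\begin{equation}\label{eq:crude}
 |\E[D\varphi(V)]|=\big|\E\big[D(\varphi(V)-\varphi(\tfrac12))\big]\big|\le\Lambda\Delta .
\end{equation}

Now suppose $\mu>0$, and fix $s$ between $a$ and $b$. For $r$ between $a$ and $s$, let $\varepsilon_r=(w_r-r)-(w_s-s)$. By \eqref{eq:flow},
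\[
 \Big|\frac{d\varepsilon_r}{dr}\Big|\le\frac{|n_r-r|}r\le\frac{|\varepsilon_r|+|n_s-s|+1}r,\qquad \varepsilon_s=0 .
\]
Gronwall's inequality gives
\[
 |\varepsilon_a|\le(|n_s-s|+1)\frac{|s-a|}{\min\{a,s\}}\le\varrho:=(|n_s-s|+1)\frac\Delta\mu .
\]
Let $y$ be the fractional part of $v_s-s+a$. It is uniform and independent of $n_s$, and $V\equiv y+\varepsilon_a$ modulo $1$. Since $y$ is a function of $v_s$, we have $\E[\varphi(y)\psi_s]=0$.

If $\dist(y,\Z)>\varrho$, then $V=y+\varepsilon_a$ and $|\varphi(V)-\varphi(y)|\le\Lambda\varrho$. Given $n_s$, the opposite event has probability at most $2\varrho$, and on it the difference is at most $\Lambda$. Hence $\E[|\varphi(V)-\varphi(y)|\mid n_s]\le3\Lambda\varrho$. Using $|\psi_s|\le|n_s-s|/s$ and $\E|n_s-s|\le2s$, we get
\[
 |\E[\varphi(V)\psi_s]|\le\frac{3\Lambda\Delta}{\mu s}\,\E\big[(|n_s-s|+1)|n_s-s|\big]\le\frac{9\Lambda\Delta}\mu .
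\]
Integration over $s$ gives $|\E[D\varphi(V)]|\le9\Lambda\Delta^2/\mu$. Use this bound if $\Delta<\mu/9$, and \eqref{eq:crude} otherwise. For $\Delta>0$, both cases give
\[
 |\E[D\varphi(V)]|\le\frac{10\Lambda\Delta^2}{\mu+\Delta}\le40\Lambda H,
\]
because $H=\Delta^2/(\sqrt a+\sqrt b)^2$ and $\mu+\Delta=\max\{a,b\}$. If $\Delta=0$, then $D=0$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $Y$ be a unit-rate Poisson process, let $\kappa\ge1$, and put $\Xi=\sup_{r\ge0}(|Y(r)-r|-r/\kappa)$. Then $\Prob(\Xi>y)\le2\exp(-y/\kappa)$ for $y\ge0$, and $\|\Xi\|\le2\kappa$.
\end{lemma}

\begin{proof}
For $\theta=\pm1/\kappa$ we have $\exp(\theta)-1-\theta\le\theta^2$. So $\exp(\theta(Y(r)-r)-\theta^2r)$ is a positive supermartingale starting at $1$. The maximal inequality gives the tail bound, and integration gives $\E\Xi^2\le4\kappa^2$.
\end{proof}

\end{document}
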